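\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\hh}{\operatorname{h}}
\newcommand{\ta}{\operatorname{t}}
\newcommand{\nil}{\operatorname{nil}}

\begin{document}
\title[Dimer centers are never reduced]{The center of a nonnoetherian dimer algebra\\ is never reduced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a nondegenerate dimer algebra on a torus, with center $Z$.
We prove that $A$ is noetherian if and only if $Z$ is reduced, if and only if $A$ is semiprime, if and only if each side of the matching polygon of lattice length $\ell$ carries exactly $2^{\ell}$ perfect matchings.
This answers questions of Beil.
The nilradical of $Z$ is either zero or infinite dimensional, and it has exponential growth as soon as some corner of the polygon carries two matchings.
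We also determine, away from finitely many directions, which monomials in the center of the ghor algebra lift to $Z$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to decide which dimer algebras on a torus have a reduced center.
A dimer algebra is the Jacobian algebra of a quiver drawn on a surface so that its faces are oriented cycles.
On a torus, the cancellative (or consistent) dimer algebras are noncommutative crepant resolutions of three-dimensional toric singularities \cite{Bo,Br,D,MR}, and so their centers are normal domains.
All other nondegenerate dimer algebras are nonnoetherian \cite[Theorem 1.1]{B3}, and their centers are much harder to compute.

In \cite{B4}, Beil asked whether such a center must be normal or a domain, and gave examples in which it contains nilpotents.
In \cite{B1} he asked for a combinatorial condition under which the central nilradical of a non-cancellative dimer algebra vanishes.
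We show that it never does.

\begin{Theorem} \label{main}
(Propositions \ref{corner}, \ref{gap}, \ref{nogap}, \ref{count}.)
Let $A$ be a nondegenerate dimer algebra on a torus over a field of characteristic zero, with center $Z$ and matching polygon $\Pi$.
The following are equivalent:
\begin{enumerate}
\item $A$ is cancellative (equivalently, noetherian).
\item $Z$ is a normal domain.
\item $Z$ is reduced.
\item $A$ is semiprime.
\item Each side of $\Pi$ of lattice length $\ell$ carries exactly $2^{\ell}$ perfect matchings, counting those at its ends.
\end{enumerate}
If these conditions fail, then $\nil Z$ is infinite dimensional.
If some corner of $\Pi$ carries more than one perfect matching, then $\nil Z$ has exponential growth.
The latter holds for every non-cancellative $A$ for which all sides of $\Pi$ have lattice length one.
\end{Theorem}

That (1) implies the other conditions is known; see \cite{Br,B2} for (2)--(4) and \cite{Gu,Br} for (5).
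The converses are our contribution.
The closest earlier results are the noetherian criteria of \cite{B3}, one of which is also phrased in terms of matchings, and the examples of \cite[Section 3]{B4}.
Our proofs use neither cyclic contractions nor the structure theory of \cite{B4}.

The same methods apply to the non-nilpotent part of the center.
Let $R$ be the center of the ghor algebra of $A$, and let $\hat{Z}$ be the image of $Z$ in $R$.
Question 4.4 of \cite{B4} asks when $\hat{Z} = R$.
In Theorem \ref{width} we attach to each corner $x$ of $\Pi$ a depth $h_x$ and a width $w_x$, and show that these integers determine $R$ and $\hat{Z}$ respectively in all homology classes deep in the normal cone at $x$.
Thus the two rings agree in these classes if and only if $h_x = w_x$.
We do not settle the question for classes near the boundaries of the normal cones.

There are two tools.
The first turns an identity among the dimer relations into a central element, using the symmetry of the Hessian of the potential, as in \cite{Gi}.
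The second is a derivation that cuts off the beginning of a path along a line, and it is used to prove that these central elements are nonzero.
It is modeled on the Goldman bracket \cite{Go} and its refinement to a double bracket \cite{V,MT}.
Cutting and reconnecting homotopies of bounded length is a familiar technique in Riemannian geometry \cite{CL,CMO}, and our treatment of minimal cycles and the gaps between them is guided by Aubry--Mather theory \cite{Ba}.

\section{Preliminaries}

The base field $k$ has characteristic zero, and paths are composed from right to left.
A \textit{dimer quiver} $Q$ is a finite quiver embedded in the torus $T^2$ whose faces are discs bounded by oriented cycles of length at least $2$, the \textit{unit cycles}.
For an arrow $a$, let $aa^+$ and $aa^-$ be the unit cycles on its left and right, and set $r_a := a^+ - a^-$.
The \textit{dimer algebra} is $A := kQ/I$, where $I := \langle r_a \mid a \in Q_1 \rangle$.
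A \textit{move} replaces a subpath $a^{\pm}$ by $a^{\mp}$, and is said to \textit{sweep} the two faces containing $a$.
Paths modulo moves form a basis of $A$.
All unit cycles at a vertex are equal in $A$, and the sum $\sigma$ of one unit cycle at each vertex is central.
$A$ is \textit{cancellative} if $rp = rq \neq 0$ and $pr = qr \neq 0$ each imply $p = q$, for paths $p,q,r$ in $A$.

Let $Q^+ \subset \mathbb{R}^2$ be the universal cover of $Q$, with dimer algebra $A^+$.
Two paths are equal in $A$ if and only if their lifts from a common vertex are equal in $A^+$.
Paths in $Q^+$ are \textit{parallel} if they have the same tail and the same head.
The class of a cycle $p$ in $H_1(T^2) = \mathbb{Z}^2$ is denoted $[p]$.

A \textit{perfect matching} $x$ is a set of arrows containing exactly one arrow of each unit cycle.
We identify it with its indicator function, and let $x(p)$ be the number of arrows of the path $p$ in $x$, with multiplicity.
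Moves preserve $x(p)$, and $p$ is \textit{$x$-free} if $x(p) = 0$.
Any function $Q_1 \to \mathbb{Z}_{\geq 0}$ with sum $1$ on each unit cycle is a perfect matching.
For a function $\phi$ on vertices, set $\nabla \phi(a) := \phi(\hh(a)) - \phi(\ta(a))$.

We always assume that $Q$ is \textit{nondegenerate}: every arrow lies in a perfect matching.
Then $\deg := \sum_x x$ grades $A$ and is positive on arrows.
In particular, moves can increase the length of a path by at most a constant factor.
A graded subspace has \textit{exponential growth} if its part of degree at most $m$ has dimension at least $\lambda^m$ for some $\lambda > 1$ and all large $m$.

\begin{Lemma} \label{basic}
Let $p,q$ be parallel paths in $Q^+$ and let $x$ be a perfect matching.
\begin{enumerate}
\item The integer $x(p) - x(q)$ is independent of $x$. If it is zero, then $\sigma^n p = \sigma^n q$ in $A^+$ for some $n$.
\item $Q^+$ has no nontrivial $x$-free cycle.
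\item Suppose a chain of moves gives $p - q = \sum_j \epsilon_j \alpha_j r_{a_j} \beta_j$ in $kQ^+$, with $\epsilon_j = \pm 1$.
Then the sum of the $\epsilon_j$ over the moves that sweep a face $F$ is the winding number of $p - q$ about $F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The difference of two matchings is a cocycle, and so is exact on $\mathbb{R}^2$.
After inverting $\sigma$ all arrows become invertible, and since $\mathbb{R}^2$ is simply connected, parallel paths then differ by a power of $\sigma$.
This gives (1).
By (1), an $x$-free cycle of $Q^+$ avoids every matching, so (2) follows from nondegeneracy.
Finally, the $1$-chain $a^+ - a^-$ is the counterclockwise boundary of the two faces containing $a$, which gives (3).
\end{proof}

Fix a matching $x_0$.
The \textit{matching polygon} $\Pi \subset H^1(T^2,\mathbb{R})$ is the convex hull of the classes $[x] := [x - x_0]$.
A matching whose class is a vertex of $\Pi$ is a \textit{corner matching}.
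The normal cone at $x$ is
\[
N_x := \{ u \in \mathbb{R}^2 \mid \langle [y] - [x], u \rangle \geq 0 \text{ for all matchings } y \}.
\]

\begin{Lemma} \label{cone}
$\Pi$ is two-dimensional, and $N_x$ is the cone generated by the classes of the $x$-free cycles.
\end{Lemma}

\begin{proof}
The dual graph of $Q$ is bipartite.
Hence a function $Q_1 \to \mathbb{R}_{\geq 0}$ with sum $1$ on each unit cycle is a convex combination of matchings.
The average of all matchings is strictly positive, so we may add any small cocycle to it, and $\Pi$ is two-dimensional.

The class of an $x$-free cycle clearly lies in $N_x$.
Conversely, suppose $\alpha \in H^1(T^2,\mathbb{R})$ is nonnegative on the $x$-free cycles.
A directed graph without negative cycles admits a potential, so $\alpha$ is represented by a cocycle that is nonnegative on each arrow outside $x$.
For small $\varepsilon > 0$, the function $x + \varepsilon \alpha$ is then a convex combination of matchings.
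Thus $\alpha$ is nonnegative on $N_x$.
The claim follows by duality of polyhedral cones.
\end{proof}

Let $x$ be a corner matching.
By Lemma \ref{cone}, there are two $x$-free cycles with independent classes.
Cycles with independent classes share a vertex, and no nontrivial $x$-free cycle has class zero.
Hence all nontrivial $x$-free cycles lie in one strongly connected component $C_x$ of $Q \setminus x$, which we call the \textit{core}.
The matching $x$ is \textit{simple} if $C_x = Q \setminus x$.
In that case it is the only matching at its corner, since any other would avoid all $x$-free cycles.

\begin{Lemma} \label{cells}
Each component of $T^2 \setminus C_x$, called a cell, is a disc bounded by two paths with parallel lifts.
At each vertex of $C_x$, the outgoing arrows of $C_x$ are consecutive.
\end{Lemma}

\begin{proof}
$C_x$ is connected and contains cycles with independent classes, so the cells are discs.
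Let $V,E,F$ count the vertices, arrows, and cells; then $E = V+F$.
There are $2E$ angles.
At each vertex, at least two angles lie between an incoming and an outgoing arrow.
In each cell, at least two angles are not of this kind, by Lemma \ref{basic}.2.
Since $2E = 2V + 2F$, both bounds are attained everywhere.
\end{proof}

The next lemma is a form of the planar pasting theorem \cite{P}.

\begin{Lemma} \label{simple}
Let $x$ be a simple corner matching.
\begin{enumerate}
\item Parallel $x$-free paths are equal in $A^+$.
\item If $a$ is an arrow of $Q^+$, and $\rho, \rho'$ are $x$-free paths from a common vertex to $\ta(a), \hh(a)$, then $a\rho = \sigma^{x(a)} \rho'$.
Dually, if $\rho,\rho'$ are $x$-free paths from $\hh(a), \ta(a)$ to a common vertex, then $\rho a = \sigma^{x(a)}\rho'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Here the cells are bounded by the pairs $a^+, a^-$ with $a \in x$.
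By Lemma \ref{basic}.2, we may assume that the paths $p,q$ meet only at their ends, and so bound a disc $\Delta$.
We use induction on the number of cells in $\Delta$.
No $x$-free arrow in $\Delta$ enters $\ta(p)$, for tracing it backwards to the boundary would produce an $x$-free cycle.
Likewise none leaves $\hh(p)$.

Let $v$ be the last vertex of $p$ that is the tail of an $x$-free arrow in $\Delta \setminus p$, and let $v'$ be the next vertex of $p$ that is the head of such an arrow.
Since outgoing arrows are consecutive, the subpath from $v$ to $v'$ is a whole side of a cell in $\Delta$.
A move across this cell reduces the number of cells enclosed.

(2) If $a \notin x$, apply (1).
If $a \in x$, then $\rho = a^+\rho'$ by (1), so $a\rho = \sigma \rho'$.
The dual statement is proved in the same way.
\end{proof}

\section{Derivations of dimer algebras}

\begin{Lemma} \label{central}
Suppose $\sum_j \epsilon_j \omega_j r_{a_j} \in [kQ,kQ]$, where $\epsilon_j \in k$ and $\omega_j$ is a path from $\ta(a_j)$ to $\hh(a_j)$.
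Then
\[
\delta(e_i) := 0, \qquad \delta(a) := \sum_{j \, : \, a_j = a} \epsilon_j \omega_j
\]
defines a derivation of $A$, and $z := \delta(\sigma)$ is central.
If $F$ is a face with unit cycle $s_F$ at $i$, then
\begin{equation} \label{zi}
ze_i = \sum_{j \, : \, a_j \in F} \epsilon_j \, s_j' \omega_j s_j'', \qquad \text{where } s_F = s_j' a_j s_j''.
\end{equation}
If $\sigma^n z = 0$, then $z^{2n+1} = 0$.
\end{Lemma}

\begin{proof}
For an arrow $b$, the cyclic derivative sends a cycle $p$ to $\sum_{p = p'bp''} p''p'$, and vanishes on commutators.
Apply it to $\sum_j \epsilon_j \omega_j r_{a_j}$ and reduce modulo $I$.
Occurrences of $b$ in $\omega_j$ contribute multiples of $r_{a_j}$, hence zero.
An occurrence $a_j^{\pm} = p'bp''$ contributes $\pm \epsilon_j p''\omega_j p'$, and corresponds to the occurrence $b^{\pm} = p''a_jp'$ of $a_j$ in $r_b$.
The total is therefore $\delta(r_b)$, and so $\delta(r_b) = 0$ in $A$.
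Derivations preserve the center, and (\ref{zi}) is the Leibniz rule.

Suppose $\sigma^m z^l = 0$ with $m,l \geq 1$.
Applying $\delta$ and multiplying by $z$ gives $m \sigma^{m-1} z^{l+2} = 0$.
The last claim follows by induction.
\end{proof}

A \textit{line} is a bi-infinite path $\gamma$ in $Q^+$ that is $x$-free for some matching $x$.
It repeats no vertex, and so it divides the plane into two closed half-planes $\mathcal{H}_-$ and $\mathcal{H}_+$, labeled in either order.
Consider the left $A^+$-module
\[
E_{\gamma} := \varinjlim A^+e_o,
\]
where $o$ runs backwards along $\gamma$ and the maps are right multiplication by segments of $\gamma$.
For a vertex $v$ on $\gamma$, let $\gamma_v \in e_vE_{\gamma}$ be the class of the segments of $\gamma$ ending at $v$.
For $v$ not on $\gamma$, set $\gamma_v := 0$.

\begin{Lemma}[Cutting] \label{cut}
Let $\gamma$ be an $x$-free line.
There is a linear map $\Theta: A^+ \to E_{\gamma}$, commuting with $\sigma$, such that for paths $p,q$:
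\begin{enumerate}
\item $\Theta(qp) = \sigma^{x(p)}\Theta(q) + q\Theta(p)$ whenever $\hh(p) = \ta(q)$.
\item $\Theta(p) = 0$ if $p$ lies in $\mathcal{H}_-$ or is disjoint from $\gamma$.
\item $\Theta(p) = p\gamma_{\ta(p)}$ if $p$ lies in $\mathcal{H}_+$ and $\hh(p)$ is not on $\gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map
\[
\Theta_0(p) := p\gamma_{\ta(p)} - \sigma^{x(p)}\gamma_{\hh(p)}
\]
is well defined on $A^+$, satisfies (1), and vanishes on unit cycles and on the arrows of $\gamma$.
Set $\Theta(a) := \Theta_0(a)$ for arrows in $\mathcal{H}_+$ and $\Theta(a) := 0$ for arrows in $\mathcal{H}_-$, and extend to $kQ^+$ by (1).
Then $\Theta = \Theta_0$ on paths in $\mathcal{H}_+$ and $\Theta = 0$ on paths in $\mathcal{H}_-$.
This gives (2) and (3).
Each face lies in one half-plane, so $\Theta$ vanishes on unit cycles.

It remains to check that $\Theta(a^+) = \Theta(a^-)$.
If $a$ is not on $\gamma$, then both arcs lie in the same half-plane and the equality is clear.
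If $a$ is on $\gamma$, then $\gamma_{\hh(a)} = a\gamma_{\ta(a)}$ and $x(a^{\pm}) = 1$.
Hence
\[
\Theta_0(a^{\pm}) = (a^{\pm}a - \sigma)\gamma_{\ta(a)} = 0,
\]
and both values are zero.
\end{proof}

Thus, if a path crosses once from $\mathcal{H}_-$ to $\mathcal{H}_+$, then $\Theta$ replaces its initial part $p$ by $\sigma^{x(p)}$ times a segment of $\gamma$.
We call $\Theta$ the \textit{initial cut} along $\gamma$.
The same construction on the opposite quiver gives a \textit{terminal cut}, which replaces the final part instead.
An equality in $E_{\gamma}$ holds in $A^+e_o$ for $o$ far enough back, so one cut may be followed by another.

\section{Nilpotents from a corner of the polygon}

\begin{Proposition} \label{corner}
If some corner matching $x$ is not simple, then its corner carries at least two matchings, and $\nil Z$ has exponential growth.
\end{Proposition}

\begin{proof}
Set $C := C_x$.
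Fix cycles $c,d$ in $C$ at a common vertex $v$, with independent classes, and a unit cycle $s$ at $v$.

(i) \textit{Two matchings at the corner.}
Since $x$ is not simple, either some vertex has no $x$-free path to $C$, or some vertex has no $x$-free path from $C$.
In the first case let $B$ be the set of such vertices, and put $x_1 := x + \nabla 1_B$ and $x_2 := x$.
In the second case define $B$ likewise, and put $x_1 := x$ and $x_2 := x - \nabla 1_B$.
In both cases $x_1$ and $x_2$ are distinct perfect matchings of class $[x]$ that avoid $C$, and $x_1 = x_2 + \nabla 1_B$.

Fix $i \in B$ and a face $F$ with a unit cycle at $i$.
For paths $\alpha$ from $i$ to $v$ and $\beta$ from $v$ to $i$, we have
\begin{equation} \label{save}
x_1(\alpha) + x_2(\beta) = x(\alpha) + x(\beta) - 1.
\end{equation}

(ii) \textit{A non-cancellative pair.}
Take the two sides of the cell containing $i$, and prolong them by the same paths in $C$ to cycles $p,q$ at $v$.
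Among all such prolongations choose one that minimizes the integer $n \geq 0$ for which $\sigma^np = \sigma^nq$; such integers exist by Lemma \ref{basic}.1.

The lift of $p - q$ has winding number $\pm 1$ about one lift of $F$, and $0$ about all the others.
If $n = 0$, then by Lemma \ref{basic}.3 some path in a chain of moves from $p$ to $q$ passes through $i$.
But all these paths are $x$-free cycles at $v$, and so lie in $C$.
Thus $n \geq 1$.
By minimality,
\begin{equation} \label{minimal}
\sigma^{n-1} \rho' p \rho \neq \sigma^{n-1} \rho' q \rho
\end{equation}
for all paths $\rho, \rho'$ in $C$ that are composable with $p$.
Set $\tau := p-q$, and fix a chain of moves
\begin{equation} \label{chain1}
\tau s^n = \sum_j \epsilon_j \alpha_j r_{a_j} \beta_j \quad \text{in } kQ.
\end{equation}
Below, `bounded' means bounded in terms of the choices made so far.

(iii) \textit{The central elements.}
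Fix a large integer $N$.
For $m \geq 1$, consider the $2^m$ words
\[
w = c^Np_m c^N p_{m-1} \cdots c^N p_1 c^N, \qquad p_l \in \{p,q\}.
\]
Fix one word $w_0$, and for $w \neq w_0$ set $\theta_w := c^N(w - w_0)$.
Since $\sigma^n \tau = 0$, we have $\sigma^n\theta_w = 0$.
Choose a chain of moves
\begin{equation} \label{chain2}
s^n\theta_w = \sum_l \epsilon_l' \alpha'_l r_{a'_l} \beta'_l \quad \text{in } kQ.
\end{equation}
All paths occurring in (\ref{chain2}) have length $O(m)$.
Set $g := c^{Km}$, where $K \geq N$ is large compared with the constant implied here.

Substitute (\ref{chain1}) and (\ref{chain2}) into the identity
\[
g(\tau s^n)\theta_w - g\tau(s^n\theta_w) = 0,
\]
and rotate each term cyclically.
Lemma \ref{central} gives a central element $z_w$, of degree $O(m)$, with
\begin{equation} \label{zw}
z_we_i = \sum_{a_j \in F} \epsilon_j \, (s_j'\beta_j) \, \theta_w \, g \, (\alpha_j s_j'')
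\ - \sum_{a'_l \in F} \epsilon'_l \, (s_l'\beta'_l) \, g \, \tau \, (\alpha'_l s_l'').
\end{equation}
At every vertex, each term of $z_w$ has $\tau$ or $\theta_w$ as a factor.
Hence $\sigma^nz_w = 0$, and so $z_w$ is nilpotent by Lemma \ref{central}.
It suffices to show that the $2^m - 1$ elements $z_w$ are linearly independent.

(iv) \textit{Lines to cut along.}
Let $f$ be the linear function on $\mathbb{R}^2$ with $f([c]) = 1$ and $f([d]) = 0$.
Consider a lift of a block $c^L$ with $L \geq N$, and a lift $v'$ of $v$ in the middle of the block.
The lifts of $c^{\infty}$ and $d^{\infty}$ through $v'$ have boundedly many common vertices, which occur in the same order on both.
Between the first and the last of these, replace the second line by the first.

The result is a line in the lift of $C$, which we call the \textit{line through the block}.
On it, $f - f(v')$ is bounded.
It meets the block in a single segment, and the two ends of the block lie on opposite sides of it.
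For $N$ large, a lift of $\theta_w g$ crosses the line through any one of its blocks only along this segment.
Indeed, $p$ and $q$ have bounded length, whereas $f$ increases by at least $N$ along each block.

(v) \textit{Cutting at both ends.}
Lift all terms of (\ref{zw}) from one lift $i^+$ of $i$.
In the first sum, the factors $\alpha_js_j''$ and $s_j'\beta_j$ have bounded length.
The position of the middle factor $\theta_wg$ varies by bounded translations, and depends only on the lift $F_j$ of $F$ that is swept by the $j$th move of (\ref{chain1}).
By Lemma \ref{basic}.3, the sum of the $\epsilon_j$ with given $F_j$ is $\pm 1$ for one lift of $F$, and $0$ for the others.

For this distinguished position, let $\gamma$ be the line through $g$, and let $\gamma'$ be the line through the last block of $\theta_w$.
These lines do not depend on $w$.
Apply to (\ref{zw}) the initial cut along $\gamma$, formed with $x_1$, followed by the terminal cut along $\gamma'$, formed with $x_2$.

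In the second sum, the paths $p\,\alpha'_ls_l''$ and $q\,\alpha'_ls_l''$ lie before $\gamma$, by the choice of $K$.
The initial cut replaces both by the same power of $\sigma$.
Hence it annihilates the second sum.

In the first sum, $\alpha_js_j''$ lies strictly before $\gamma$, and $s_j'\beta_j$ lies strictly beyond $\gamma'$.
By (\ref{chain1}), $x(\alpha_js_j'') + x(s_j'\beta_j) = n$.
Thus, by Lemma \ref{cut} and (\ref{save}), the image of the $j$th term is $\epsilon_j \sigma^{n-1}$ times the image of its middle factor.
The contributions of all positions but the distinguished one cancel, and $z_we_i$ is sent to
\[
\pm \sigma^{n-1} \rho' (w - w_0) \rho.
\]
Here $\rho$ is a segment of $\gamma$ followed by the second half of $g$, and $\rho'$ is the first half of the last block followed by a segment of $\gamma'$.

(vi) \textit{Independence.}
Suppose a nontrivial linear combination of the $z_w$ vanishes.
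Since paths modulo moves form a basis of $A^+$, it follows from (v) that
\[
\sigma^{n-1}\rho' w \rho = \sigma^{n-1}\rho' w' \rho
\]
for two distinct words $w,w'$.
Choose a position at which they differ.
Using $x$, apply the initial cut along the line through the block preceding this position, and the terminal cut along the line through the block following it.
The discarded parts are $x$-free, so we obtain
\[
\sigma^{n-1}\rho'_1 p \rho_1 = \sigma^{n-1}\rho'_1 q \rho_1
\]
with $\rho_1, \rho_1'$ in the lift of $C$.
This contradicts (\ref{minimal}).
\end{proof}

\section{Nilpotents from a side of the polygon}

In this section all corner matchings are assumed to be simple.
Fix a side of $\Pi$, with matchings $x,y$ at its ends.
A path is \textit{straight} (for this side) if it is both $x$-free and $y$-free.
By Lemma \ref{cone}, nontrivial straight cycles exist, and their classes lie on the ray $N_x \cap N_y$.
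Their bi-infinite lifts will be called \textit{straight lines}.

Choose a function $H: Q_0^+ \to \mathbb{Z}$ with $\nabla H = y - x$, and call $H(i)$ the \textit{level} of $i$.
The level changes by at most $1$ along an arrow.
It does not decrease along $x$-free paths, and does not increase along $y$-free paths.

\begin{Lemma} \label{levels}
Let $\gamma$ be a straight line at level $l$, and let $i \in Q_0^+$.
\begin{enumerate}
\item If $H(i) \geq l$, there is an $x$-free path from $\gamma$ to $i$ and a $y$-free path from $i$ to $\gamma$.
\item If $H(i) \leq l$, the same holds with $x$ and $y$ interchanged.
\item If $H(i) = l$, these paths are straight, and $i$ lies on a straight line.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $x$ is simple, an $x$-free cycle with class in the interior of $N_x$ passes through each vertex.
Thus $i$ lies on an $x$-free line along which $H$ increases from $-\infty$ to $\infty$.
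Similarly, $i$ lies on a $y$-free line along which $H$ decreases from $\infty$ to $-\infty$.
Both lines meet $\gamma$.
This proves the claims for $H(i) \neq l$.

If $H(i) = l$ and $i$ is not on $\gamma$, then one of the two lines meets $\gamma$ before $i$ and the other after $i$, according to the side of $\gamma$ on which $i$ lies.
The level is constant on the resulting paths, so they are straight.
Together with a segment of $\gamma$, they project to a straight cycle through the image of $i$.
\end{proof}

We say that the side has a \textit{gap} if some vertex lies on no straight line.

\begin{Proposition} \label{gap}
If some side has a gap, then $Z$ contains infinitely many linearly independent elements of square zero.
\end{Proposition}

\begin{proof}
By Lemma \ref{levels}.3, we may normalize $H$ so that there are straight lines $\gamma_0, \gamma_n$ at levels $0$ and $n \geq 2$, and none at the levels in between.
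Set
\[
\Omega := \{ i \in Q_0^+ \mid 0 < H(i) < n \}.
\]
Let $u_0$ be a common period of $\gamma_0$ and $\gamma_n$, and let $u$ be a large positive multiple of $u_0$.
There are finitely many vertices of levels $0, \ldots, n$ modulo $u_0$.
So for these vertices, the paths to and from $\gamma_0$ and $\gamma_n$ in Lemma \ref{levels} can be chosen of bounded length.

(i) \textit{Definition of $z$.}
Let $i,j$ be equal or adjacent vertices with levels in $[0,n]$.
Let $D_{ij}$ be a $y$-free path from $i$ to a vertex of $\gamma_0$, followed by an $x$-free path to $j+u$.
Let $U_{ij}$ be an $x$-free path from $i$ to a vertex of $\gamma_n$, followed by a $y$-free path to $j + u$.
These paths exist since $u$ is large, and by Lemma \ref{simple}.1 their classes in $A^+$ do not depend on any choices.

For $i \in \Omega$, set
\[
z_i := \sigma^{\,n-1-H(i)} D_{ii} - \sigma^{\,H(i)-1}U_{ii},
\]
and set $z_i := 0$ for $i \notin \Omega$.
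Let $z \in A$ be the sum of the projections of the $z_i$, where $i$ runs over $\Omega$ modulo $u_0$.

(ii) \textit{$z$ is central.}
It suffices to show that $az_i = z_ja$ for each arrow $a$ of $Q^+$ from $i$ to $j$, where on the left $a$ is translated by $u$.
We may assume that $i$ or $j$ is in $\Omega$.
By Lemma \ref{simple}.2,
\begin{align*}
aD_{ii} &= \sigma^{x(a)}D_{ij}, & D_{jj}a &= \sigma^{y(a)}D_{ij},\\
aU_{ii} &= \sigma^{y(a)}U_{ij}, & U_{jj}a &= \sigma^{x(a)}U_{ij}.
\end{align*}
Since $H(j) - H(i) = y(a) - x(a)$, the claim follows when $i,j \in \Omega$.

Next suppose $H(i) = 1$ and $H(j) = 0$.
Then
\[
az_i = \sigma^{n-1}D_{ij} - U_{ij}.
\]
Write $U_{ij} = \rho_2\rho_1$, where $\rho_1$ is an $x$-free path of bounded length from $i$ to $\gamma_n$, and $\rho_2$ is $y$-free.
Then $y(\rho_1) = n-1$.
Every vertex of $\rho_1$ has a $y$-free path to $j+u$, by way of $\gamma_0$.
Applying Lemma \ref{simple}.2 to the arrows of $\rho_1$ one at a time, we find that $U_{ij}$ is $\sigma^{n-1}$ times a $y$-free path.
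But $D_{ij}$ is $y$-free, because $H(j) = 0$.
Hence $U_{ij} = \sigma^{n-1}D_{ij}$, and $az_i = 0 = z_ja$.

The other three kinds of arrow entering or leaving $\Omega$ follow by symmetry.
Indeed, up to sign the construction is unchanged if we interchange $x,y$ and replace $H$ by $n - H$, and also if we interchange $x,y$ and reverse all arrows.

(iii) \textit{$z$ is nonzero.}
Consider the paths $p$ from $i \in \Omega$ to $i + u$ with $x(p) = y(p) = n-1$.
Both terms of $z_i$ are of this form.
Such a path cannot visit both level $0$ and level $n$, since it would then contain at least $n$ arrows of $x$.

Straight paths within $\Omega$ have length less than $|Q_0|$, since $\Omega$ contains no straight line.
Furthermore, $p$ has at most $2(n-1)$ arrows that are not straight.
Hence, for $u$ large, the part of $p$ that is unchanged by any given move leaves $\Omega$.
Consequently, whether $p$ visits level $0$ or level $n$ is invariant under moves.

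A translation in $\mathbb{Z}^2$ that carries a vertex of $\Omega$ into $\Omega$ preserves $H$, since it preserves the set of levels containing straight lines.
So the invariant is well defined on the terms of $z$ at a given vertex of $Q$.
It separates the terms with coefficient $+1$ from those with coefficient $-1$.
Therefore $z \neq 0$.

(iv) \textit{$z^2 = 0$.}
Each term of $z$ passes through a vertex $o$ of a straight cycle.
No lift of $o$ is in $\Omega$, so $ze_o = 0$.
Since $z$ is central, it follows that $z^2 = 0$.

Finally, different choices of $u$ give elements in different homology classes, and these are linearly independent.
\end{proof}

\section{Criteria for a reduced center}

\begin{Proposition} \label{nogap}
Suppose all corner matchings are simple and no side has a gap.
Then $A$ is cancellative and prime, and $Z$ is a normal domain.
\end{Proposition}

\begin{proof}
(i) We first claim that for all $i,j \in Q_0^+$, there is a path $\mu_{ij}$ from $i$ to $j$ that avoids some corner matching.

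For each side of $\Pi$, in cyclic order, choose a straight cycle $c_l$ at the image of $i$.
Then $c_l$ and $c_{l+1}$ both avoid a corner matching $x_l$.
Let $\Gamma_l$ be the closed curve $c_{l+1}^Mc_l^M - c_l^Mc_{l+1}^M$, lifted from $i$.
In $\sum_l \Gamma_l$ the segments starting at $i$ cancel.
The classes $[c_l]$ span the rays of the normal fan of $\Pi$, so for $M$ large the remaining curve winds once about $j$.

Thus some $\Gamma_l$ passes through $j$ or has nonzero winding number about $j$.
Since $x_l$ is simple, there is an infinite $x_l$-free path ending at $j$.
It leaves every compact set, and so it meets $\Gamma_l$.
Every vertex of $\Gamma_l$ is reached from $i$ by an $x_l$-free path, which proves the claim.

By Lemma \ref{basic}.1, two parallel paths that each avoid some matching avoid the same matchings.
So $\mu_{ij}$ is unique in $A^+$, by Lemma \ref{simple}.1.

(ii) We now claim that each path from $i$ to $j$ equals $\sigma^m\mu_{ij}$ for some $m \geq 0$.
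By induction it suffices to treat $a\mu_{ij}$, for an arrow $a$ from $j$ to $j'$.
Let $\mu_{ij}$ be $x$-free and let $\mu_{ij'}$ be $y$-free, with $x,y$ corner matchings.
Then
\[
0 \leq y(a\mu_{ij}) = x(a) - x(\mu_{ij'}).
\]
If this integer is $0$, then $a\mu_{ij} = \mu_{ij'}$.
Otherwise $a \in x$ and $\mu_{ij'}$ is $x$-free, so $a\mu_{ij} = \sigma\mu_{ij'}$ by Lemma \ref{simple}.2.

(iii) A path in $A^+$ is therefore determined by its endpoints and its value on one matching, so $A$ is cancellative.
Moreover, $A$ embeds in $A[\sigma^{-1}] \cong M_{|Q_0|}(k[\mathbb{Z}^3])$, and so $A$ is prime.
By (ii), each $e_iAe_i$ is spanned by the monomials of $k[\mathbb{Z}^3]$ on which all matchings are nonnegative.
This normal semigroup algebra is independent of $i$, and so it is the center.
\end{proof}

\begin{Proposition} \label{count}
A side of lattice length $\ell$ carries at least $2^{\ell}$ perfect matchings.
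Equality holds for all sides if and only if all corner matchings are simple and no side has a gap.
A side with a gap has $\ell \geq 2$.
\end{Proposition}

\begin{proof}
Let $x,y$ be matchings at the ends of the side, and let $\nabla H = y - x$.
The translations in $\mathbb{Z}^2$ shift $H$ by exactly the multiples of $\ell$.
For $J \subseteq \mathbb{Z}/\ell$, let $x_J$ agree with $y$ on the arrows joining levels $l$ and $l+1$ for $l \in J$, and with $x$ on all other arrows.
Then $x_J - x$ is the gradient of a function of $H$.
So the $x_J$ are $2^{\ell}$ distinct matchings on the side, and exactly one of them lies at each end.
If a corner matching is not simple, then Proposition \ref{corner} supplies one more on each adjacent side.

Now suppose all corner matchings are simple.
Assume first that the side has no gap, and let $x'$ be a matching on it.
Then $x'$ avoids all straight cycles.
Write $x' - x = \nabla \phi$ on $Q^+$.
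By Lemma \ref{levels}.3, $\phi$ is constant on each level.
Evaluating $x'$ on an $x$-free arrow from level $l$ to level $l+1$ shows that $\phi$ increases there by $0$ or $1$.
Hence $x' = x_J$ for some $J$.

Assume instead that some level $l$ contains no straight line.
Then $\ell \geq 2$, since some other level does contain one.
We claim that level $l$ contains a straight arrow.
If not, it contains no arrow of $x \cap y$ either, as the two arcs of such an arrow are straight.
So each arrow at a vertex $i$ of level $l$ joins $i$ to level $l - 1$ or level $l+1$.
Both occur, since $i$ lies on an $x$-free line.
Some unit cycle therefore passes through the levels $l-1,l,l+1$ consecutively, in one direction or the other.
It then contains two arrows of $x$ or two arrows of $y$, which is impossible.

Straight paths in level $l$ have bounded length.
So there is a vertex $i$ of level $l$ with an incoming straight arrow and no outgoing one.
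All arrows leaving $i$ lie in $x_{\{l\}}$.
Hence $x_{\{l\}} + \nabla 1_{\bar{\imath}}$ is a matching on the side, where $\bar{\imath}$ is the image of $i$ in $Q$.
It contains a straight arrow, and so it is not among the $x_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If all corner matchings are simple and no side has a gap, then (1)--(5) hold by Propositions \ref{nogap} and \ref{count}.

Otherwise (5) fails by Proposition \ref{count}, and $\nil Z$ is infinite dimensional by Proposition \ref{corner} or \ref{gap}.
So (2) and (3) fail.
A central nilpotent generates a nilpotent ideal, so (4) fails.
A cancellative dimer algebra embeds in the prime ring $A[\sigma^{-1}]$, so (1) fails as well.

If a corner carries two matchings, then these are not simple, and Proposition \ref{corner} gives exponential growth.
Finally, sides of lattice length one have no gaps, which gives the last assertion.
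\end{proof}

\section{Lifting the ghor center}

Fix a corner matching $x$, with core $C$.
To a cycle $p$ we associate the monomial
\[
\bar{p} := \chi^{[p]}\sigma^{x(p)} \in k[\mathbb{Z}^3].
\]
The \textit{ghor algebra} is the image of $A$ in $A[\sigma^{-1}]$.
Its center $R$ is spanned by the monomials that are realized by a cycle at every vertex.
For $z \in Z$, the element $\overline{ze_i}$ is independent of $i$, and these elements form a subalgebra $\hat{Z} \subseteq R$ spanned by monomials.
This is the ring that is identified with the reduced center in \cite[Theorem 4.1]{B4}; we use only its definition as an image.

The \textit{depth} $h_x$ is the least $n$ such that each vertex lies on a cycle $p$ that meets $C$ and has $x(p) \leq n$.
The \textit{width} $w_x$ is the least $n$ such that
\[
\sigma^n cd = \sigma^n dc
\]
for some $x$-free cycles $c,d$ at a common vertex with independent classes.
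It is finite by Lemma \ref{basic}.1.
A statement holds for \textit{deep} $u$ if it holds for all lattice points $u$ in some translate of $N_x$.

\begin{Theorem} \label{width}
For deep $u$ and all $n \in \mathbb{Z}$,
\[
\chi^u\sigma^n \in R \iff n \geq h_x, \qquad \chi^u\sigma^n \in \hat{Z} \iff n \geq w_x.
\]
In particular, $h_x \leq w_x$, and $\hat{Z} = R$ requires $h_x = w_x$ at every corner.
\end{Theorem}

\begin{proof}
Both rings contain $\sigma$ and involve only $n \geq 0$, so it suffices to consider finitely many $n$.

(i) By Lemmas \ref{cone} and \ref{cells}, the classes of the cycles in $C$ generate $N_x$ as a cone and $\mathbb{Z}^2$ as a group.
Hence each deep $u$ is the class of a cycle in $C$ that passes through all vertices of $C$.
Splicing such cycles into those defining $h_x$ shows that $\chi^u\sigma^{h_x} \in R$ for deep $u$.
Conversely, $x$-free paths disjoint from $C$ have bounded length.
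So a cycle with monomial $\chi^u\sigma^n$ and $u$ deep must meet $C$.
This proves the first equivalence.

(ii) Let $n = w_x$, choose $c,d$ as in its definition, and let $s$ be a unit cycle at their base vertex.
The element $cds^n - ds^nc$ is a commutator in $kQ$, and it lies in $I$.
Expanding it by a chain of moves, we obtain a central element $z$ from Lemma \ref{central}.
The winding numbers of the lift of $cds^n - ds^nc$ about all the lifts of a face add up to $\pm\det([c],[d])$.
So by (\ref{zi}) and Lemma \ref{basic}.3,
\[
\chi^{[c]+[d]}\sigma^{w_x} \in \hat{Z}.
\]

Next we vary the class.
Let $g$ be a nontrivial $x$-free cycle, and let $\gamma$ be a lift of $g^{\infty}$.
For a vertex $o$ on $\gamma$, let $g_o$ be the rotation of $g$ starting at $o$, and set $g_o := 0$ for other vertices.
For $a \in Q_1$, define $\delta_g(a)$ to be the sum of the projections of
\[
b\,g_{\ta(b)} - g_{\hh(b)}\,b,
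\]
where $b$ runs over the lifts of $a$ in $\mathcal{H}_+$, modulo translation by $[g]$.

As in Lemma \ref{cut}, $\delta_g$ preserves the relations.
The only case to check is that of an arrow $b$ on $\gamma$.
There $g_{\ta(b)} = g'b$ and $g_{\hh(b)} = bg'$ for a path $g'$, and so
\[
b^{\pm}g_{\hh(b)} = \sigma g' = g_{\ta(b)}b^{\pm}.
\]
Thus $\delta_g$ is a derivation of $A$.
Counting crossings with signs gives
\[
\overline{\delta_g(p)} = \pm\det([g],[p]) \, \bar{g}\,\bar{p}
\]
for each cycle $p$, with a sign independent of $p$.
Therefore $\chi^u\sigma^n \in \hat{Z}$ implies $\chi^{u+[g]}\sigma^n \in \hat{Z}$ whenever $u$ and $[g]$ are independent.

Taking $g = c$ and $g = d$, we obtain $\chi^{u'}\sigma^{w_x} \in \hat{Z}$ for $u' = 2[c]+[d]$ and $u' = [c]+2[d]$.
A deep $u$ is independent of one of these two classes $u'$, and $u - u'$ is the class of an $x$-free cycle by (i).
Hence $\chi^u\sigma^{w_x} \in \hat{Z}$.

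(iii) For the converse, choose an $x$-free cycle $d$ without repeated vertices whose class lies on a boundary ray of $N_x$.
Its lifts are disjoint parallel lines.
An $x$-free line with independent class crosses all of them, and so contains a subpath that runs from one lift to the next within the strip between them.
Extending this subpath along $d$ at both ends gives an $x$-free cycle $c$, at the base vertex $v$ of $d$, whose lift stays in the closed strip.

Let $\gamma$ be a lift of $d^{\infty}$, let $v^+$ be a lift of $v$ on $\gamma$, and let $\mathcal{H}_+$ be the side into which $[c]$ points.
Let $\Theta$ be the initial cut along $\gamma$.

Suppose $z \in Z$ is homogeneous with image $\chi^u\sigma^n$ and $u$ is deep.
For $j \in Q_0^+$, let $z_j$ be the lift of the corresponding component of $z$ that ends at $j$.
Let $p = p_0c^M$, with $p_0 \in \{cd,dc\}$, be lifted so that $c^M$ ends at $v^+$.
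Write $i := \ta(p)$ and $j := \hh(p)$, and let $p'$ be the translate of $p$ by $-u$.
Since $z$ is central,
\[
z_jp' = pz_i.
\]
Because $u$ is deep, $p'$ lies in $\mathcal{H}_-$ for every $M$.
For $M$ large, so does each term of $z_i$.
Lemma \ref{cut} therefore gives
\[
\Theta(z_j) = \sigma^n\Theta(p) = \sigma^np_0\gamma_{v^+}.
\]
The left-hand side is the same for both choices of $p_0$.
Hence, for some $L$,
\[
\sigma^n(cd^L)d = \sigma^nd(cd^L).
\]
The cycles $cd^L$ and $d$ are $x$-free and have independent classes, so $n \geq w_x$.
\end{proof}

\begin{thebibliography}{CMO}

\bibitem[Ba]{Ba} V.~Bangert, \textit{Mather sets for twist maps and geodesics on tori}, Dynamics Reported 1 (1988).

\bibitem[B1]{B1} C.~Beil, \textit{Nonlocality and the central geometry of dimer algebras}, arXiv:1412.1750.

\bibitem[B2]{B2} C.~Beil, \textit{Dimer algebras, ghor algebras, and cyclic contractions}, arXiv:1711.09771.

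\bibitem[B3]{B3} C.~Beil, \textit{Noetherian criteria for dimer algebras}, arXiv:1805.08047.

\bibitem[B4]{B4} C.~Beil, \textit{The central nilradical of nonnoetherian dimer algebras}, arXiv:1902.11299.

\bibitem[Bo]{Bo} R.~Bocklandt, \textit{Consistency conditions for dimer models}, arXiv:1104.1592.

\bibitem[Br]{Br} N.~Broomhead, \textit{Dimer models and Calabi--Yau algebras}, arXiv:0901.4662.

\bibitem[CL]{CL} G.~R.~Chambers and Y.~Liokumovich, \textit{Converting homotopies to isotopies and dividing homotopies in half in an effective way}, arXiv:1311.0779.

\bibitem[CMO]{CMO} E.~W.~Chambers, A.~de Mesmay, and T.~Ophelders, \textit{On the complexity of optimal homotopies}, arXiv:1711.00788.

\bibitem[D]{D} B.~Davison, \textit{Consistency conditions for brane tilings}, J.~Algebra 338 (2011).

\bibitem[Gi]{Gi} V.~Ginzburg, \textit{Calabi--Yau algebras}, arXiv:math/0612139.

\bibitem[Go]{Go} W.~Goldman, \textit{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent.\ Math.\ 85 (1986).

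\bibitem[Gu]{Gu} D.~Gulotta, \textit{Properly ordered dimers, $R$-charges, and an efficient inverse algorithm}, arXiv:0807.3012.

\bibitem[MT]{MT} G.~Massuyeau and V.~Turaev, \textit{Quasi-Poisson structures on representation spaces of surfaces}, Int.\ Math.\ Res.\ Not.\ (2014).

\bibitem[MR]{MR} S.~Mozgovoy and M.~Reineke, \textit{On the noncommutative Donaldson--Thomas invariants arising from brane tilings}, Adv.\ Math.\ 223 (2010).

\bibitem[P]{P} A.~J.~Power, \textit{A $2$-categorical pasting theorem}, J.~Algebra 129 (1990).

\bibitem[V]{V} M.~Van den Bergh, \textit{Double Poisson algebras}, Trans.\ Amer.\ Math.\ Soc.\ 360 (2008).

\end{thebibliography}

\end{document}
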